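\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem*{maintheo}{Theorem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}

\title{L-equivalence of genus one curves and cusps of modular curves}
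\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

We will prove that derived equivalent curves of genus one need not have the same class in the Grothendieck ring of varieties, even after inverting the class $\LL$ of the affine line. Two varieties $X$ and $Y$ are called \emph{L-equivalent} if $\LL^n([X]-[Y])=0$ for some $n$. Kuznetsov and Shinder proposed that derived equivalence should imply L-equivalence \cite{KS}. Counterexamples in higher dimension have been detected by integral Hodge structures \cite{Ef,IMOU,Me}. Hodge structures cannot separate two torsors under the same elliptic curve.

Let $C$ be a genus one curve of degree $N$, that is, one carrying a line bundle of degree $N$. Its Fourier--Mukai partners are the curves $\Jac^aC$ with $a$ prime to $N$ \cite{AKW}, and $\Jac^aC$ depends only on $\pm a$ modulo $N$. Shinder and Zhang asked when $C$ and $\Jac^aC$ are L-equivalent \cite[Question 1.2]{SZ}. They proved that this always happens in the first nontrivial degree, $N=5$. The Chow motives of these curves are studied in \cite{TS}.

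We will obtain an obstruction from Chern classes of zero-cycles on the modular curve $X_1(N)$. Put $G=(\ZZ/N)^\times/\pm1$ and $\zeta=e^{2\pi i/N}$. For $u\in G$, let $c_u$ be the cusp given by the Tate curve $\CC^\times/q^\ZZ$ and its point $\zeta^u$.

\begin{maintheo}
Let $N\geq5$, let $K$ be the function field of the complex curve $X_1(N)$, and let $k=K(t)$. There is a genus one curve $C$ of degree $N$ over $k$ for which the following hold.
\begin{enumerate}
\item {\bf (cuspidal obstruction)} Let $a,b\in G$ and $m\in\ZZ$. If $m([\Jac^aC]-[\Jac^bC])$ is killed by a power of $\LL$, or merely lies in the ideal $(\LL-1)$ of $K_0(\Var_k)$, then
$$m\,(2c_1-c_{a/b}-c_{b/a})$$
is a principal divisor on $X_1(N)$.
\item {\bf (failure of L-equivalence)} If $N=13$ or $N\geq16$, then $\Jac^aC$ and $\Jac^bC$ are L-equivalent only when $a=b$ in $G$.
\item {\bf (torsion)} If $N$ is prime, there are integers $m\geq1$ and $n\geq0$, depending only on $N$, such that
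$$m\,\LL^n([C]-[\Jac^2C])=0.$$
This last equality holds for every genus one curve of degree $N$ over every field of characteristic zero.
\end{enumerate}
\end{maintheo}

Thus, for $N=13$ and for every $N\geq16$, the L-equivalence of $C$ and $\Jac^aC$ holds for all curves of degree $N$ if and only if $a\equiv\pm1$. Apart from $N=5$, the degrees $N\leq6$ are trivial. We do not settle the eight degrees $7,\dots,12,14,15$. Nor do we decide what happens over a prescribed smaller field, such as a number field.

The obstruction is built from the fixed loci of a cyclic group action. The link between weights at fixed points, blow-ups and modular symbols is due to Kontsevich, Pestun and Tschinkel \cite{KPT}. Our formula is modelled on the second-order term at $y=-1$ of the holomorphic Lefschetz formula for the $\chi_y$-genus; without a group action this is the term studied in \cite{LW}. We take its values in rational divisors modulo \emph{integral} principal divisors, so that torsion in the Picard group survives.

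We will then prove the third assertion. We extend to all prime degrees the hyperplane section computation of \cite{Bo,SZ}, and apply symmetric powers to the resulting relation. The last section gives bounds for the order of the torsion and an application to elliptic surfaces.

\medskip
\noindent{\sc Notation:} All fields have characteristic zero. A variety is a separated scheme of finite type, and $e$ is the topological Euler characteristic. The projective bundle $\PP(V)$ parametrizes lines in $V$, and $h=c_1(\cO(1))$. A morphism which is bijective on geometric points gives an equality of classes in the Grothendieck ring; we use this without comment.

\section{Proof of the theorem: the obstruction}

In this section we prove the first two assertions. Let $B$ be a smooth connected projective complex curve and $K$ its function field. We will take $B=X_1(N)$ in \S\ref{univ}.

\subsection{Reminders on Grothendieck rings and Chern classes}

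By an \emph{action} we mean an action of $\hat\mu=\varprojlim\mu_M$ which factors through some $\mu_M$, and for which each orbit lies in an affine open set. We identify the characters of $\hat\mu$ with $\QQ/\ZZ$ and call them weights.

Let $S$ be $B$, $\Spec\CC$ or $\Spec K$, with the trivial action. We write $K_0^{\hat\mu}(\Var_S)$ for the group generated by $S$-varieties with an action, subject to the scissor relations only. We write $\overline K{}_0^{\hat\mu}(\Var_K)$ for the further quotient by the relations $[X\times V]=\LL^{\dim V}[X]$, where $V$ is a linear representation.

The first result below is the relative and equivariant form of Bittner's presentation, a consequence of equivariant weak factorization; see \cite[\S\S5, 7]{Bi1} and \cite{Bi2}. The second is a special case of \cite[Theorem 3.1.1]{NS}.

\begin{theo}[Presentation]\label{bittner}
The group $K_0^{\hat\mu}(\Var_B)$ is generated by the smooth projective complex varieties $X$ with an action and an invariant morphism to $B$. The relations are $[\emptyset]=0$ and
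$$[X']-[Y']=[X]-[Y],$$
where $X'$ is the blow-up of a smooth invariant closed subvariety $Y$ and $Y'$ is the exceptional divisor.
\end{theo}

\begin{theo}[Motivic volume]\label{vol}
There is a ring homomorphism
$$\Vol:K_0(\Var_{K((t))})\to\overline K{}_0^{\hat\mu}(\Var_K)$$
with $\Vol(\LL)=\LL$ and the following property. Suppose that a smooth proper variety $X$ has a regular proper model over $K[[t]]$ whose special fibre is $N$ times a smooth divisor. Then $\Vol[X]$ is the class of the special fibre of the normalized base change of this model to $K[[t^{1/N}]]$, with its action of $\mu_N$.
\end{theo}

We also use MacPherson's Chern class, with values in Chow groups \cite[Example 19.1.7]{Fu}. It is an additive map on constructible functions, it commutes with proper push-forward, and it sends $1_Z$ to $c(T_Z)\cap[Z]$ when $Z$ is smooth.

Fix a canonical divisor $K_B$. For a $B$-variety $Z$, let $e_{\rm gen}(Z)$ be the Euler characteristic of a general fibre, and put
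$$\eps(Z)=-e_{\rm gen}(Z)\,K_B+\sum_{x\in B}\bigl(e(Z_x)-e_{\rm gen}(Z)\bigr)[x]\ \in\Div(B).$$
This divisor is additive in $Z$. Suppose that $Z$ is smooth and projective of dimension $d$, with structure map $f:Z\to B$. By MacPherson's theorem,
\begin{equation}\label{top}
f_*c_d(T_Z)=\eps(Z)\quad\text{in }\Pic(B).
\end{equation}
For $\xi\in\Pic(Z)$ we put
$$\langle\xi\rangle_Z=f_*\bigl(c_{d-1}(T_Z)\,\xi\bigr)\in\Pic(B).$$
This is zero when $d=0$.

\begin{lemma}\label{proj}
Let $W$ be a smooth connected projective $B$-variety, $U$ a vector bundle of rank $r\geq1$ on $W$, and $P=\PP(U)$. Then $\eps(P)=r\,\eps(W)$ as divisors. For $\xi\in\Pic(W)$ we have, in $\Pic(B)$,
$$\langle\xi\rangle_P=r\langle\xi\rangle_W,\qquad
\langle h\rangle_P=\binom r2\eps(W)-\langle c_1(U)\rangle_W.$$
\end{lemma}

\begin{proof}
The first equality is multiplicativity of $e$. Let $p:P\to W$ be the projection and $d=\dim W$. We have
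$$c_{d+r-2}(T_P)=c_{d-1}(T_W)\,c_{r-1}(T_p)+c_d(T_W)\,c_{r-2}(T_p).$$
Since $c(T_p)=c(U\otimes\cO(1))$ and $p_*h^r=-c_1(U)$, we find
$$p_*c_{r-1}(T_p)=r,\qquad p_*\bigl(c_{r-2}(T_p)h\bigr)=\binom r2,\qquad p_*\bigl(c_{r-1}(T_p)h\bigr)=-c_1(U).$$
The other two equalities follow.
\end{proof}

\subsection{A function of two weights}

Fix a function $w:G\to\ZZ$ with $\sum_{u\in G}w(u)=0$. We regard it as an even function on $\QQ/\ZZ$. Its value at $u/N$ is $w(u)$ for $u$ prime to $N$, and it vanishes at all elements whose order is not $N$.

\begin{lemma}\label{D}
There is a symmetric function $D:(\QQ/\ZZ)^2\to\QQ$ such that:
\begin{enumerate}
\item[(a)] $D(-a,b)=-D(a,b)$, and in particular $D(0,b)=0$;
\item[(b)] $D(a,a)=w(a)$;
\item[(c)] $D(a,b)+D(b,c)+D(c,a)=0$ if $a,b,c$ are nonzero and $a+b+c=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We solve an inhomogeneous form of Manin's relations \cite{Ma}. Let $\Omega$ be the set of pairs $(a,b)$ which generate $\frac1N\ZZ/\ZZ$, taken modulo $\pm1$. The maps
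$$\sigma(a,b)=(b,-a),\qquad \tau(a,b)=(b,-a-b)$$
satisfy $\sigma^2=\tau^3=1$ and generate a transitive action of $\mathrm{PSL}_2(\ZZ)$ on $\Omega$. Put $\phi(a,b)=-w(x)$ if $\{a,b,-a-b\}=\{x,-x,0\}$ for some $x$, and $\phi(a,b)=0$ otherwise. The function $\phi$ is symmetric and $\tau$-invariant, and its sum is zero.

Consider the operator $1+\tau+\tau^2$, from $\sigma$-anti-invariant functions $\Omega\to\QQ$ to $\tau$-invariant ones. A $\tau$-invariant function orthogonal to its image is $\sigma$-invariant, hence constant. So $\phi=(1+\tau+\tau^2)D_0$ for some $\sigma$-anti-invariant $D_0$.

The function $(a,b)\mapsto D_0(b,a)$ satisfies the same equations. Let $D$ be the average of the two. Symmetry and anti-invariance give (a). The three-term equation gives (c), and at the triple $(a,-a,0)$ it gives (b). Finally, extend $D$ by zero. The identities persist, because the pairs occurring in any one of them all generate the same subgroup.
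\end{proof}

\subsection{The class of an action}

Put
$$A(B)=(\Div(B)\otimes\QQ)\big/\{\operatorname{div}(g):g\in K^\times\}.$$
This group contains $\Pic(B)$.

Let $T=\bigoplus_\theta T_\theta$ be a vector bundle with an action, over a connected variety $Z$ with trivial action. Let $\theta_1,\dots,\theta_n$ be its weights, counted with multiplicity. Put
$$D(T)=\sum_{i<j}D(\theta_i,\theta_j)\in\QQ,\qquad w(T)=\sum_\theta w(\theta)\,c_1(T_\theta)\in\Pic(Z).$$
If $T'$ has weights $\theta'_j$, put $D(T,T')=\sum_{i,j}D(\theta_i,\theta'_j)$. Then $D(T\oplus T')=D(T)+D(T')+D(T,T')$. The weight zero contributes nothing to these expressions.

\begin{defi}
For a smooth projective $B$-variety $X$ with an action, we set
$$\gamma(X)=\sum_Z\Bigl(D(T_X|_Z)\,\eps(Z)-\bigl\langle w(T_X|_Z)\bigr\rangle_Z\Bigr)\in A(B),$$
where $Z$ runs over the connected components of the fixed locus.
\end{defi}

\noindent{\sc Remark:} The first term is a rational multiple of an actual divisor. The second is only a divisor class, and it is defined because $w$ takes integer values.

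\subsection{Compatibility with blow-ups}

\begin{prop}\label{blow}
With the notation of Theorem \ref{bittner}, we have
$$\gamma(X')-\gamma(Y')-\gamma(X)+\gamma(Y)=0.$$
Hence $\gamma$ extends to a homomorphism $K_0^{\hat\mu}(\Var_B)\to A(B)$.
\end{prop}

\begin{proof}
We write the left side as a sum over the components $W$ of the fixed locus of $Y$, and show that each summand vanishes.

Fix $W$. Let $Z$ be the component of the fixed locus of $X$ containing it. Let $V=\bigoplus V_a$ be the restriction to $W$ of the normal bundle of $Y$. Put
$$r_a=\operatorname{rk}V_a,\qquad \omega=\sum_a r_aw(a),\qquad T=T_X|_W,\qquad S=T_Y|_W.$$
Thus $T$ is an extension of $V$ by $S$, and $V_0$ is the normal bundle of $W$ in $Z$.

The fixed components of $Y'$ over $W$ are the nonempty $P_a=\PP(V_a)$. On $P_a$, the tangent bundle of $Y'$ has equivariant class
$$S+\sum_bV_b\otimes\cO(1)-\cO,$$
where $V_b\otimes\cO(1)$ has weight $b-a$. The normal bundle $\cO(-1)$ of $Y'$ has weight $a$. So for $a\neq0$ the variety $P_a$ is also a fixed component of $X'$. The variety $P_0$ is the exceptional divisor over $W$ in the strict transform $Z'$ of $Z$. There are three contributions.

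\smallskip
(i) \emph{The components $Z'$, $Z$ and $P_0$.} Suppose first that $r_0\geq1$. All three have the same nonzero weights as $T$. The contribution of $W$ to $\eps(Z')-\eps(Z)-\eps(P_0)$ is $-\eps(W)$.

Let $\pi$ denote the blow-up. The cokernel of $T_{X'}\to\pi^*T_X$ is the universal quotient bundle on $Y'$ \cite[Lemma 15.4]{Fu}. Hence the contribution of $W$ to $w(T_{X'}|_{Z'})-\pi^*w(T_X|_Z)$ is $-\omega[P_0]$.

The contribution of $W$ to $\pi_*1_{Z'}-1_Z$ is $(r_0-1)1_W$. By MacPherson's theorem, its contribution to $\langle\pi^*\xi\rangle_{Z'}-\langle\xi\rangle_Z$ is therefore $(r_0-1)\langle\xi\rangle_W$, for any $\xi\in\Pic(Z)$. Also $c(T_{Z'}|_{P_0})=c(T_{P_0})(1-h)$, so \eqref{top} gives
$$\langle P_0\rangle_{Z'}=r_0\,\eps(W)-\langle h\rangle_{P_0}.$$
The terms involving $w$ thus contribute
$$-(r_0-1)\langle w(T)\rangle_W+\omega\bigl(r_0\,\eps(W)-\langle h\rangle_{P_0}\bigr)$$
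to $\gamma(X')-\gamma(X)$. They contribute $r_0\langle w(T)\rangle_W+\omega\langle h\rangle_{P_0}$ to $-\gamma(Y')$. The total is
$$\bigl(r_0\omega-D(T)\bigr)\eps(W)+\langle w(T)\rangle_W.$$
This is also correct when $r_0=0$, for then $Z=W$, and $Z'$ and $P_0$ are empty.

\smallskip
(ii) \emph{The component $W$ of $Y$.} It contributes $D(S)\,\eps(W)-\langle w(S)\rangle_W$.

\smallskip
(iii) \emph{The components $P_a$ with $a\neq0$.} The tangent bundles of $X'$ and $Y'$ differ there by $\cO(-1)$, which has weight $a$. By Lemma \ref{proj}, these components contribute
$$\Bigl(D(V,S)+\sum_{a,b}r_ar_bD(a,b-a)+\sum_a\binom{r_a}2w(a)\Bigr)\eps(W)-\langle w(V)\rangle_W.$$

\smallskip
Add the three contributions. The brackets cancel, since $w(T)=w(S)+w(V)$. What remains is the divisor $\eps(W)$ multiplied by
$$r_0\omega-D(V)+\sum_{a,b}r_ar_bD(a,b-a)+\sum_a\binom{r_a}2w(a).$$
This number is a sum over the unordered pairs of vectors in an eigenbasis of a fibre of $V$.
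\begin{itemize}
\item A pair of weights $a,a$ gives $w(a)-D(a,a)$.
\item A pair of weights $a,0$ with $a\ne0$ gives $w(a)+D(a,-a)$.
\item A pair of distinct nonzero weights $a,b$ gives $D(a,b-a)+D(b,a-b)-D(a,b)$.
\end{itemize}
The first two vanish by (a) and (b) of Lemma \ref{D}. The third vanishes by (a) and by (c) for the triple $(a,b-a,-b)$.
\end{proof}

\subsection{Compatibility with linear actions}

\begin{prop}\label{lin}
For every $B$-variety $X$ with an action and every complex linear representation $V$, we have $\gamma(X\times V)=\gamma(X)$.
\end{prop}

\begin{proof}
We have $[V]=[\PP(V\oplus\CC)]-[\PP(V)]$. So it is enough to prove
$$\gamma(X\times\PP(V))=(\dim V)\,\gamma(X)$$
for $X$ smooth and projective. Put $r_a=\dim V_a$, and let $V(-a)$ be $V$ with all weights shifted by $-a$. The fixed components are the products $Z\times\PP(V_a)$. By Lemma \ref{proj}, the difference of the two sides is $\sum_Z\alpha_Z\,\eps(Z)$, where
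$$\alpha_Z=\sum_ar_aD\bigl(T_X|_Z,V(-a)\bigr)+\sum_ar_aD\bigl(V(-a)\bigr)-\sum_{a,b}\binom{r_a}2r_b\,w(b-a).$$
The first sum vanishes by Lemma \ref{D}(a), since the weights $b-a$ and $a-b$ occur equally often.

Expand the other two sums over the unordered triples of vectors in an eigenbasis of $V$. A triple of distinct weights $a,b,c$ gives
$$D(b-a,c-a)+D(a-b,c-b)+D(a-c,b-c),$$
which is zero by (a) and (c). A triple $a,a,b$ gives $D(a-b,a-b)-w(b-a)=0$. A triple $a,a,a$ gives zero.
\end{proof}

\subsection{Passage to the generic fibre}

Let $Y$ be a complex variety with an action, placed over a point $x\in B$. Then $\gamma(Y)=\nu(Y)[x]$, where $\nu:K_0^{\hat\mu}(\Var_\CC)\to\QQ$ is a homomorphism which does not depend on $x$. This is clear from the definition for $Y$ smooth and projective, and such varieties generate the group.

The definition also shows that $\nu$ vanishes on smooth projective varieties of dimension at most one. By additivity,
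\begin{equation}\label{curves}
\nu(Y)=0\quad\text{if }\dim Y\leq1.
\end{equation}

For a $B$-variety $X$ with an action, $\nu(X_x)$ takes a single value $\nu_{\rm gen}(X)$ for all but finitely many $x$. Indeed, we may suppose that $X$ is smooth and projective. Over a dense open subset of $B$, both $X$ and its fixed locus are smooth families, so the Chern numbers defining $\nu(X_x)$ are constant. We put
$$I_w(X)=\gamma(X)-\sum_{x\in B}\bigl(\nu(X_x)-\nu_{\rm gen}(X)\bigr)[x]\ \in A(B).$$

\begin{prop}\label{inv}
The class $I_w(X)$ depends only on the generic fibre of $X$. It defines a group homomorphism
$$I_w:\overline K{}_0^{\hat\mu}(\Var_K)\to A(B)$$
which vanishes on the ideal $(\LL-1)$.
\end{prop}

\begin{proof}
The map $I_w$ is additive, and it vanishes on varieties supported over a point of $B$. Every $K$-variety with an action spreads out over an open subset of $B$, and two models agree over a smaller open subset. Scissor relations spread out as well. So $I_w$ is defined on $K_0^{\hat\mu}(\Var_K)$.

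Linear representations over $K$ are diagonalizable, hence defined over $\CC$. Proposition \ref{lin}, applied to $X$ and to its fibres, gives $I_w(X\times V)=I_w(X)$ for all of them, including the trivial ones.
\end{proof}

\subsection{The universal elliptic curve}\label{univ}

Take now $B=X_1(N)$. Let $E/K$ be the universal elliptic curve and $P\in E(K)$ its point of order $N$. For $a$ prime to $N$, let $E_a$ denote $E$ with the action of $\mu_N$ in which $\zeta$ translates by $aP$. Define
$$C_a=\bigl(E_a\times_K\Spec K(t^{1/N})\bigr)/\mu_N,\qquad C=C_1.$$
These are torsors under $E$ over $k=K(t)$. The class of $C_a$ in $H^1(k,E)$ is $a$ times that of $C$, so $C_a=\Jac^aC$. The curve $C$ has a point over $K(t^{1/N})$, hence a line bundle of degree $N$.

\begin{prop}\label{value}
After extension of scalars to $K((t))$, we have
$$I_w(\Vol[C_a])=-\sum_{u\in G}w(au)\,c_u\ \in\Pic(B).$$
\end{prop}

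\begin{proof}
The group $\mu_N$ acts freely on $E_a\times_K\Spec K[[t^{1/N}]]$. The quotient is a regular model of $C_a$ whose special fibre is $N$ times the smooth curve $E/\langle P\rangle$. Theorem \ref{vol} gives $\Vol[C_a]=[E_a]$. The sign convention for the action plays no role, since $E_a\simeq E_{-a}$.

Let $X\to B$ be the minimal regular model of $E_a$. The translation by $aP$ extends to $X$. Since $N\geq5$, the singular fibres are N\'eron polygons lying over the cusps \cite{DR}.

There are no fixed points on the smooth fibres. There are none either at a cusp where $P$ lies outside the identity component, because the translation rotates the polygon. The remaining cusps are the $c_u$. At $c_u$ the fibre is a rational curve with one node, and $\zeta$ acts on its smooth part $\CC^\times$ by multiplication by $\zeta^{au}$. So the node is an isolated fixed point, with weights $au/N$ and $-au/N$. It contributes
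$$D(au/N,-au/N)\,c_u=-w(au)\,c_u$$
to $\gamma(X)$. Finally, $I_w(X)=\gamma(X)$ by \eqref{curves}.
\end{proof}

\begin{proof}[Proof of assertion (1)]
If $\LL^ny=0$, then $y=(1-\LL^n)y$ lies in $(\LL-1)$. So suppose that $m([C_a]-[C_b])\in(\LL-1)$.

Take $w=\delta_a-\delta_b$, the difference of the characteristic functions of $a$ and $b$. By Proposition \ref{value},
$$I_w\bigl(\Vol([C_a]-[C_b])\bigr)=-(c_1-c_{b/a})+(c_{a/b}-c_1).$$
By Proposition \ref{inv}, this element is killed by $m$ in $A(B)$. Since $\Pic(B)$ injects into $A(B)$, the assertion follows.
\end{proof}

The curve $X_1(N)$ has genus at least two exactly when $N=13$ or $N\geq16$. Assertion (2) is therefore a consequence of assertion (1) and of the next lemma.

\begin{lemma}\label{cusp}
If $X_1(N)$ has genus at least two and $u\neq1$ in $G$, the divisor $2c_1-c_u-c_{1/u}$ is not principal.
\end{lemma}

\begin{proof}
Suppose that it is principal. Then $X_1(N)$ is hyperelliptic, and the hyperelliptic involution $\iota$ fixes $c_1$ and sends $c_u$ to $c_{1/u}$. The diamond operators commute with $\iota$ and permute the cusps $c_v$ simply transitively. So $\iota$ fixes every $c_v$, and $u$ has order two.

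By \cite{IM}, the curve $X_1(N)$ is hyperelliptic only for $N=13,16,18$, and in the first two cases $\iota$ is the diamond operator of order two. That operator fixes no $c_v$. For $N=18$ the group $G$ has order three. Each case is a contradiction.
\end{proof}

\section{Proof of the theorem: torsion}

In this section $N=2s+1\geq5$ is prime, $k$ is any field of characteristic zero, and $C$ is any genus one curve over $k$ with a line bundle $\cL$ of degree $N$. We put
$$E=\Jac^0C,\qquad x_a=[\Jac^aC]\quad(a\in G),\qquad \{n\}=1+\LL+\dots+\LL^{n-1}.$$
Quotients of the $\{n\}$ are always computed in the polynomial ring $\ZZ[\LL]$.

\subsection{Reminders on genus one curves}

For $a$ prime to $N$, the curve $\Jac^aC$ is a fine moduli space \cite{AKW}. It has degree $N$, and $\Jac^n(\Jac^aC)=\Jac^{an}C$. For $1\leq n<N$, the Abel--Jacobi map is therefore a Zariski locally trivial projective bundle, and
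\begin{equation}\label{sym}
[\Sym^n\Jac^aC]=\{n\}\,x_{an}.
\end{equation}

If $b=ua+vN$, then $M\mapsto M^{\otimes u}\otimes\cL^{\otimes v}$ is a morphism $\Jac^aC\to\Jac^bC$. So the torsor $\Jac^bC$ becomes trivial over $\Jac^aC$, and $x_ax_b=x_a[E]$. By symmetry,
\begin{equation}\label{prod}
x_ax_b=x_1[E]\quad\text{for all }a,b\in G.
\end{equation}

Over $\bar k$ there is exactly one stable bundle of rank two with determinant $\cL$. A semistable bundle of degree $d>0$ has $h^0=d$ and $h^1=0$. See \cite{At}.

\subsection{A relation between the Jacobians}

For $1\leq j\leq s$ put
$$p_j(\LL)=\frac{\{j\}\,\bigl(\{j\}-\{N-2j\}\bigr)}{\{2\}}.$$
This is a polynomial, since the numerator vanishes at $\LL=-1$.

\begin{prop}\label{rel}
We have $\sum_jp_j=0$, and for all $a\in G$,
$$\LL^{N-2}\sum_{j=1}^sp_j(\LL)\,x_{aj}=0.$$
\end{prop}

For $N=5$ this is the relation $\LL^4(x_2-x_1)=0$ of \cite{SZ}. The proof uses the secant stratification of a space of extensions, as in \cite{Be}, and the alternating forms which give the Pfaffian presentations of \cite{Fi}.

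\begin{proof}
Replacing $C$ by $\Jac^aC$, we may take $a=1$. Put $\sigma_n=[\Sym^nC]$ and $A=\Ext^1(\cL,\cO)=H^0(\cL)^\vee$. For $\theta\in\PP(A)$, let $F_\theta$ be the corresponding extension.

\smallskip
\emph{Unstable extensions.} For $1\leq j\leq s$, let $\widetilde T_j$ be the variety of pairs $(\Delta,\theta)$ such that $\Delta\in\Sym^jC$ and $\cL(-\Delta)\to\cL$ lifts to $F_\theta$. The lift is unique, and $\widetilde T_j$ is a $\PP^{j-1}$-bundle over $\Sym^jC$. Let $T_j\subset\widetilde T_j$ be the open subset where the lift is a subbundle.

An unstable bundle of rank two has a unique destabilizing line subbundle. Hence $\coprod_jT_j$ maps bijectively onto the locus where $F_\theta$ is unstable. Saturating the lift gives
\begin{equation}\label{T}
\{j\}\,\sigma_j=[\widetilde T_j]=\sum_{i=1}^j[T_i]\,\sigma_{j-i}.
\end{equation}
The unstable locus has dimension at most $2s-1<N-1$. So some extension defined over $k$ is geometrically stable. Call it $F$, and put $V=H^0(F)$, a space of dimension $N$.

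\smallskip
\emph{Line subbundles.} Let $\Sigma_j$ be the variety of line subbundles of $F$ of degree $j$. It is empty for $j>s$. For $1\leq j\leq s$, the invertible subsheaves of $F$ of degree $j$ form a $\PP^{N-2j-1}$-bundle over $\Jac^jC$. Saturating them gives
\begin{equation}\label{Sig}
\{N-2j\}\,x_j=\sum_{i=j}^s[\Sigma_i]\,\sigma_{i-j}.
\end{equation}
By \eqref{sym}, \eqref{T} and \eqref{Sig}, the classes $[T_j]$ and $[\Sigma_j]$ are polynomials in $x_1,\dots,x_s$. These polynomials have coefficients in $\ZZ[\LL]$, have no constant term, and depend only on $N$. Their linear terms are $\{j\}^2x_j$ and $\{N-2j\}x_j$ respectively.

\smallskip
\emph{The incidence variety.} The determinant is a map $\Lambda^2V\to H^0(\cL)$. Put
$$H=\{(U,\theta)\in\Gr(2,V)\times\PP(A):\theta(\Lambda^2U)=0\}.$$
The determinant vanishes on $\Lambda^2U$ exactly when $U\subset H^0(M)$ for a line subbundle $M\subset F$, and this $M$ is unique. Projecting to the Grassmannian gives
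\begin{equation}\label{H1}
[H]=[\Gr(2,V)]\{N-1\}+\LL^{N-1}\sum_{j=1}^s\frac{\{j\}\{j-1\}}{\{2\}}\,[\Sigma_j].
\end{equation}

By Serre duality, the alternating form defined by $\theta$ on $V$ is the connecting map
$$V=\Hom(F,\cL)\to\Ext^1(F,\cO)=V^\vee.$$
Its kernel is $\Hom(F,F_\theta)$. This has dimension $1$ if $F_\theta$ is stable, and dimension $N-2j$ on $T_j$. So the form has rank $2s$ in the first case and $2j$ in the second.

An alternating form of constant rank is Zariski locally standard. For a form of rank $2j$, the non-isotropic planes form an affine bundle of rank $2(N-2j)$ over the complement of the symplectic Grassmannian in $\Gr(2,2j)$. Their class is $\LL^{2N-2-2j}\{2j\}/\{2\}$. Projecting to $\PP(A)$ therefore gives
\begin{equation}\label{H2}
[H]=R(\LL)+\LL^{N-1}\sum_{j=1}^s\frac{\{N-1-2j\}}{\{2\}}\,[T_j],
\end{equation}
where the polynomial $R$ depends only on $N$.

\smallskip
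\emph{Comparison.} Subtract \eqref{H2} from \eqref{H1}. The coefficient of $x_j$ in the linear part is
$$\LL^{N-1}\,\frac{\{j\}\bigl(\{j-1\}\{N-2j\}-\{j\}\{N-1-2j\}\bigr)}{\{2\}}=\LL^{N-2}p_j(\LL).$$
By \eqref{prod}, every monomial of degree $r\geq2$ in the $x_j$ equals $x_1[E]^{r-1}$. We obtain
$$R_0(\LL)+\LL^{N-2}\sum_jp_j(\LL)\,x_j+\sum_{r\geq2}R_r(\LL)\,x_1[E]^{r-1}=0,$$
with polynomials $R_r$ depending only on $N$.

Apply this identity to a complex elliptic curve, for which every $x_j$ equals $[E]$. The Hodge polynomials $uv$ and $(1-u)(1-v)$ of $\LL$ and $[E]$ are algebraically independent. So all the $R_r$ vanish, and so does $\sum_jp_j$.
\end{proof}

\subsection{Symmetric powers}

\begin{prop}\label{powers}
In $K_0(\Var_k)[\LL^{-1}]$ we have, for all $a\in G$ and $1\leq n<N$,
$$\{n\}\sum_{j=1}^sp_j(\LL^n)\,x_{aj}=0.$$
\end{prop}

\begin{proof}
Kapranov's zeta function $Z([X],t)=\sum_n[\Sym^nX]t^n$ is a homomorphism from $K_0(\Var_k)$ to the multiplicative group of power series with constant term $1$. It satisfies $Z(\LL y,t)=Z(y,\LL t)$, by a lemma of Totaro \cite[Lemma 4.4]{Go}. We work modulo $t^N$.

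By \eqref{prod}, every $x_c$ annihilates every difference $x_a-x_b$. Together with \eqref{sym}, this gives
$$Z(x_a-x_1,t)=1+\sum_{n=1}^{N-1}\{n\}(x_{an}-x_n)\,t^n,$$
as one checks on multiplying by $Z(x_1,t)$. The product of two differences is also zero. Hence, for any $q_a\in\ZZ[\LL]$,
$$Z\Bigl(\sum_aq_a(\LL)(x_a-x_1),t\Bigr)=1+\sum_{n=1}^{N-1}\{n\}\sum_aq_a(\LL^n)(x_{an}-x_n)\,t^n.$$
Apply this to the relation of Proposition \ref{rel}, using $\sum_jp_j=0$. We obtain the stated equality with $an$ in place of $a$, and $an$ runs over $G$.
\end{proof}

\subsection{Zeros of Fekete polynomials}

Let $\chi$ be a character of $G$ with $\chi(2)\neq1$. We view it as an even primitive Dirichlet character modulo $N$, and put
$$f_\chi(z)=\sum_{j=1}^{N-1}\chi(j)z^j,\qquad Q_\chi(z)=\frac{f_\chi(z)}{(z-1)^2(z+1)}.$$
Since $(z-1)^2(z+1)p_j(z)=z^{2j}+z^{N-2j}-z^j-z^{N-j}$, we have
\begin{equation}\label{fek}
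\sum_{j=1}^s\chi(j)\,p_j(z)=(\bar\chi(2)-1)\,Q_\chi(z).
\end{equation}
In particular $Q_\chi$ is a polynomial.

\begin{lemma}\label{zeros}
The polynomials $(1+z+\dots+z^{n-1})\,Q_\chi(z^n)$, for $1\leq n<N$, have no common zero in $\CC^\times$.
\end{lemma}

\begin{proof}
Put $g(z)=f_\chi(z)/(1-z^N)=\sum_{j\geq1}\chi(j)z^j$. Let $z$ be a root of unity with $z^N\neq1$. By the Mellin transform, the continuation of $\sum_j\chi(j)z^jj^{-\lambda}$ takes the values $g(z)$ at $\lambda=0$ and $zg'(z)$ at $\lambda=-1$. Recall also that $L(-1,\chi)\neq0$, and that $L(0,\psi)\neq0$ for every odd primitive character $\psi$.

Suppose that $z$ is a common zero. Let $d$ be its multiplicative order, possibly infinite. Then $Q_\chi(z)=0$, and $f_\chi(z^n)=0$ for $1\leq n<\min(d,N)$. We rule out each value of $d$.
\begin{itemize}
\item If $d=1$, we have $4Q_\chi(1)=\sum_j\chi(j)j^2=-2NL(-1,\chi)\neq0$.
\item If $d=2$, we have $2Q_\chi(-1)=g'(-1)=(1-4\chi(2))L(-1,\chi)\neq0$.
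\item If $3\leq d<N$, then $g$ vanishes at all nontrivial $d$-th roots of unity. Choose an odd primitive character $\psi$ of conductor $d'$ dividing $d$. The sum $\sum_{u\in(\ZZ/d')^\times}\bar\psi(u)\,g(e^{2\pi iu/d'})$ is then zero. But it equals $L(0,\chi\psi)$ times a nonzero Gauss sum, and $\chi\psi$ is odd and primitive.
\item If $d\geq N$, the polynomial $f_\chi$, of degree $N-1$, has the $N$ distinct zeros $0,z,\dots,z^{N-1}$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of assertion (3)]
Let $\Lambda=\ZZ[\LL^{\pm1}][G]$, with basis $(g_a)_{a\in G}$ over $\ZZ[\LL^{\pm1}]$. Let $J\subset\Lambda$ be the ideal generated by the elements
$$\{n\}\sum_jp_j(\LL^n)\,g_j,\qquad 1\leq n<N.$$
By Proposition \ref{powers}, the linear map $g_a\mapsto x_a$ from $\Lambda$ to $K_0(\Var_k)[\LL^{-1}]$ kills $J$.

The ring $\Lambda\otimes\CC$ is a product of copies of $\CC[\LL^{\pm1}]$, one for each character $\chi$ of $G$. If $\chi(2)\neq1$, then $J$ generates the unit ideal in that factor, by \eqref{fek} and Lemma \ref{zeros}. If $\chi(2)=1$, then $g_1-g_2$ vanishes in that factor. So $g_1-g_2$ lies in $J\otimes\CC$, hence in $J\otimes\QQ$. Thus $m(g_1-g_2)\in J$ for some $m\geq1$.

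This $m$ depends only on $N$. So do the powers of $\LL$ needed to lift the relations from $K_0(\Var_k)[\LL^{-1}]$ to $K_0(\Var_k)$.
\end{proof}

\section{Applications}

\subsection{The order of the difference}

\begin{coro}
Let $N\geq13$ be prime, and let $C$ be the curve of \S\ref{univ}. In $K_0(\Var_k)[\LL^{-1}]$, the element $[C]-[\Jac^2C]$ is nonzero and has finite order $m$. We have $m\geq 7(N^2-1)/3200$. For $N=13$, the order $m$ is divisible by $19$.
\end{coro}

\begin{proof}
The first statement combines assertions (2) and (3). By assertion (1), the divisor $m(2c_1-c_2-c_{1/2})$ is principal, so $X_1(N)$ has gonality at most $2m$. By \cite{Ab}, the gonality is at least $7/800$ times the index of $\pm\Gamma_1(N)$ in $\mathrm{SL}_2(\ZZ)$. This index is $(N^2-1)/2$.

For $N=13$, an Atkin--Lehner involution carries the $c_u$ to the six rational cusps. The differences of these generate a group of order $19$ \cite{MT}. By Lemma \ref{cusp}, the class of $2c_1-c_2-c_{1/2}$ therefore has order exactly $19$.
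\end{proof}

\noindent{\sc Remark:} These two curves are not L-equivalent, yet no homomorphism from $K_0(\Var_k)[\LL^{-1}]$ to a torsion-free group can separate them.

\subsection{Elliptic surfaces}

For $N=5$, the next statement holds with $m=1$ by \cite[Theorem 3.2]{SZ}.

\begin{coro}
Let $X\to S$ be a relatively minimal elliptic surface over an algebraically closed field, of prime multisection index $N\geq5$. Let $Y=\Jac^2(X/S)$. With the integers $m$ and $n$ of assertion (3), we have
$$m\,\LL^n([X]-[Y])=0.$$
This applies in particular to elliptic K3 surfaces.
\end{coro}

\begin{proof}
We argue as in \cite{SZ}. Assertion (3) gives the equality for the generic fibres. It spreads out to the parts of $X$ and $Y$ over a dense open subset of $S$. The finitely many remaining reduced fibres of $X$ and $Y$ are isomorphic, by \cite[Lemma 3.1]{SZ}.
\end{proof}

\end{document}
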